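\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\ga}{\gamma}
\newcommand{\lb}{\lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Moments of the GUE characteristic polynomials\\[2pt]
from a linear differential equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We give a short proof of Krasovsky's asymptotic formula for the joint moments of the absolute values of the characteristic polynomial in the Gaussian Unitary Ensemble. It covers all admissible complex exponents and gives the error term $O(\ln n/n)$. The Riemann-Hilbert analysis is replaced by a single Gronwall estimate for the differential equation of the orthogonal polynomials on a vertical ray.

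\section{Introduction}

Let $H$ be an $n\times n$ matrix from the Gaussian Unitary Ensemble (GUE), with density proportional to $e^{-\tr H^2}$. Our subject is the large $n$ behaviour of the joint moments of its characteristic polynomial. By Heine's formula and a rescaling of the eigenvalues, they are ratios of Hankel determinants:
\begin{equation}\label{avg}
\Big\langle\prod_{j=1}^m|\det(H-\lb_j\sqrt{2n})|^{2\al_j}\Big\rangle_{\rm GUE}
=(2n)^{n\A}\,\frac{D_n(\va)}{D_n(0)},\qquad \A=\sum_{j=1}^m\al_j,
\end{equation}
where $\va=(\al_1,\dots,\al_m)$, $\Re\al_j>-1/2$, and
\[
D_k(\va)=\det\Big(\int_{-\infty}^\infty x^{i+j}w(x)\,dx\Big)_{i,j=0}^{k-1},\qquad
w(x)=e^{-2nx^2}\prod_{j=1}^m|x-\lb_j|^{2\al_j}.
\]

The analogous problem on the unit circle was solved by Widom \cite{W}. For the GUE, integer exponents were treated in \cite{BH,FF,G}. The general formula was conjectured by Forrester and Frankel \cite{FF} and established by Krasovsky \cite{K}. We give a new proof of his result.

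\begin{theorem}[Krasovsky]
Let $\lb_1,\dots,\lb_m$ be fixed distinct points of $(-1,1)$. As $n\to\infty$, uniformly for $\va$ in compact subsets of $\{\Re\al_j>-1/2,\ j=1,\dots,m\}$,
\begin{multline}\label{main}
\Big\langle\prod_{j=1}^m|\det(H-\lb_j\sqrt{2n})|^{2\al_j}\Big\rangle_{\rm GUE}
=\prod_{j=1}^m\Big[C(\al_j)(1-\lb_j^2)^{\al_j^2/2}
\Big(\frac n2\Big)^{\al_jn+\al_j^2}e^{(2\lb_j^2-1)\al_jn}\Big]\\
\times\prod_{i<j}(2|\lb_i-\lb_j|)^{-2\al_i\al_j}\Big[1+O\Big(\frac{\ln n}{n}\Big)\Big].
\end{multline}
Here, with $G$ denoting the Barnes function,
\begin{equation}\label{const}
C(\al)=2^{2\al^2}\frac{G(1+\al)^2}{G(1+2\al)}
=\Gamma(\al+\tfrac12)^{-2\al}\exp\Big(2\int_0^\al\ln\Gamma(s+\tfrac12)\,ds+\al^2\Big).
\end{equation}
All powers are continued analytically from their positive values at real $\va$.
\end{theorem}

The proof in \cite{K} applies the steepest descent method to the Riemann-Hilbert problem for the orthogonal polynomials. It needs an outer parametrix, Bessel parametrices at the $\lb_j$, Airy parametrices at $\pm1$, the theory of small-norm problems, and an explicit first correction from each local parametrix. The extensions to other potentials and to weights with jumps \cite{IK,BWW,Ch} use the same method. More recently, probabilistic proofs of formulas of this type were found on the circle for real exponents \cite{BF,CMNN}, and for the GUE for nonnegative exponents \cite{Ke}. They do not cover the range of Theorem 1.

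From \cite{K} we keep the plan of computing $\partial\ln D_n/\partial\al_\nu$ and integrating it. To compute the derivative we use the fact that $w'/w$ is rational, so that two consecutive orthogonal polynomials solve a rational system $p'=Lp$ (Section 2). The argument then has three steps.

First, we embed this system in the family $P'=tLP$. The derivative of $\ln D_n$ can be read off from the $t$-derivative, at $t=1$, of the growth of one solution along the vertical line through $\lb_\nu$ (Section 3). By Cauchy's estimate in $t$, only the leading term of this growth is needed.

Second, we find that term by Gronwall's inequality (Lemma 1). Vertical lines avoid the turning points $\pm1$, so the edges of the spectrum need no analysis.

Third, the residues of $L$ are not known in advance, and Lemma 1 assumes a bound on them. The lemma itself improves this bound (Lemma 2), which therefore propagates from $\va=0$ by continuity. This also shows that $D_n\ne0$ for complex $\va$.

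Several ingredients have a history. The differential equation goes back to Laguerre (see \cite{M}), and the matrix from which we derive it is that of Fokas, Its, and Kitaev \cite{FIK}. Recovering the unknown coefficients of such an equation from its approximate solutions is the idea behind the work of Nuttall \cite{N} (see also \cite{MRS}) and behind the isomonodromy method \cite{IN,FIK,BI}. These are the closest predecessors of Section 4. The confluent hypergeometric equation used there also underlies the parametrices of \cite{IK,DIK}, and (\ref{id}) below is obtained by the usual Wronskian argument for the variation of a Jost function. We use no asymptotic result from these works. The only facts we quote are textbook ones on orthogonal polynomials, Cauchy integrals, linear differential equations, and special functions.

\section{Differential equation for the orthogonal polynomials}

In this section and the next, $n\ge2$ is fixed and $D_{n-1}D_n\neq0$. Then the monic polynomials $\pi_{n-1}$, $\pi_n$ orthogonal with respect to $w$ exist, and $h_k=\int\pi_k^2w\,dx=D_{k+1}/D_k$ for $k=n-1,n$ \cite{Sz}. For nonreal $z$, put
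\[
\Ca f(z)=\int_{-\infty}^\infty\frac{f(x)w(x)}{z-x}\,dx,\qquad
p=\begin{pmatrix}\pi_n\\ \pi_{n-1}/2\end{pmatrix},\qquad
q=\frac{2}{h_{n-1}}\,\Ca p,\qquad
r=\frac{h_n}{h_{n-1}}=\frac{D_{n+1}D_{n-1}}{D_n^2}.
\]
We write $e_1,e_2$ for the standard basis of $\mathbb C^2$, and $[u,v]=u_1v_2-u_2v_1$. By orthogonality, as $z\to\infty$ along a vertical line,
\begin{equation}\label{qinf}
q_1=2rz^{-n-1}+O(z^{-n-2}),\qquad q_2=z^{-n}+O(z^{-n-1}),
\end{equation}
and these expansions can be differentiated. In particular, $z^{-n}p\to e_1$ and $z^nq\to e_2$.

We claim that $[p,q]=1$ and
\begin{equation}\label{ode}
p'=Lp,\qquad q'=(L-\tr L)\,q,
\end{equation}
where
\begin{equation}\label{L}
L(z)=2nL_0(z)+\begin{pmatrix}0&-2\ka\\0&0\end{pmatrix}+\sum_{j=1}^m\frac{R_j}{z-\lb_j},
\qquad L_0(z)=\begin{pmatrix}0&1\\-1&2z\end{pmatrix},
\end{equation}
and the constant matrices $R_j$ satisfy
\begin{equation}\label{R}
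\tr R_j=-2\al_j,\qquad R_j\,p(\lb_j)=0,\qquad \ka=\sum_{j=1}^m(R_j)_{11}=n(1-4r).
\end{equation}

Let $\equiv$ denote equality up to a polynomial. For polynomials $f,g$ we have $f\,\Ca g\equiv\Ca(fg)$. Hence $[p,q]$ is a polynomial, and it equals $1$ by (\ref{qinf}). Next, set
\[
\Pi(z)=\prod_j(z-\lb_j),\qquad U(z)=-4nz+\sum_j\frac{2\al_j}{z-\lb_j},\qquad \tilde q=q'-Uq.
\]
Since $\Re\al_j>-1/2$, the function $\Pi w$ is absolutely continuous, and $w'=Uw$ away from the $\lb_j$. Integration by parts gives $(\Ca(\Pi p))'=\Ca((\Pi p)'+\Pi Up)$, whence $\Pi\tilde q\equiv(2/h_{n-1})\,\Ca(\Pi p')$. Define $L$ by $Lp=p'$, $Lq=\tilde q$, that is,
\[
L_{k1}=p_k'q_2-\tilde q_kp_2,\qquad L_{k2}=\tilde q_kp_1-p_k'q_1,\qquad k=1,2.
\]
Then $\Pi L\equiv0$, so $L$ is rational with at most simple poles at the $\lb_j$. Also $\tr L=[p',q]+[p,\tilde q]=-U$, which gives (\ref{ode}) and the value of $\tr R_j$. By (\ref{qinf}),
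\[
L_{11}=\frac{n(1-4r)}z+O(z^{-2}),\qquad L_{12}=8nr+O(z^{-1}),\qquad L_{21}=-2n+O(z^{-1}),
\]
and $L_{22}=-U-L_{11}=4nz+O(z^{-1})$. Finally, $R_jp(\lb_j)=0$ because $Lp=p'$ has no poles. This proves the claim.

The $R_j$ are continuous in $\va$ on the set $D_{n-1}D_n\ne0$. Indeed, $\Pi L$ is a polynomial of degree at most $m+1$ whose values at nonreal points are continuous in $\va$. At $\va=0$ all $R_j$ vanish, since the above argument then works with $\Pi=1$.

\section{Differential identity}

Fix a compact convex set $\Omega\subset\{\Re\al_j>-1/2\}$ containing $0$, and let $\va\in\Omega$. Choose $0<\tau<1$ and $0<\delta\le1/10$ so that
\begin{equation}\label{tau}
\Re(2t\al_j)>-\tau\qquad\text{for all }\va\in\Omega,\quad |t-1|\le\delta,\quad j=1,\dots,m.
\end{equation}
From now on $t$ lies in this disc. Logarithms and powers are principal unless stated otherwise, and the subscripts $\pm$ denote limits on the real axis from above and from below.

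Let $\mu=(2/h_{n-1})[p',p]\,w$. For real $\va$, the Christoffel-Darboux formula \cite{Sz} gives $\mu=w\sum_{k<n}\pi_k^2/h_k$. Moreover $D_n=h_0\cdots h_{n-1}$, and $\partial h_k/\partial\al_\nu=\int\pi_k^2\,(\partial w/\partial\al_\nu)\,dx$ by orthogonality. Hence
\[
\int\mu(x)\,dx=n,\qquad \frac{\partial\ln D_n}{\partial\al_\nu}=2\int\ln|\lb_\nu-x|\,\mu(x)\,dx.
\]
By analytic continuation in $\va$, both identities hold whenever $D_{n-1}D_n\ne0$. Thus the function $\Phi(z)=\int\ln(z-x)\mu(x)\,dx$ satisfies
\begin{equation}\label{Phi}
\frac{\partial\ln D_n}{\partial\al_\nu}=\Phi_+(\lb_\nu)+\Phi_-(\lb_\nu),\qquad
\Phi(z)=n\ln z+o(1)\quad\text{as }z\to\lb_\nu\pm i\infty.
\end{equation}
The quotient $(p'(z)-p'(x))/(z-x)$ has degree at most $n-2$ in $x$, so its components are orthogonal to those of $p$. Therefore
\begin{equation}\label{dPhi}
\Phi'(z)=\frac2{h_{n-1}}\int\frac{[p'(z),p(x)]}{z-x}\,w(x)\,dx=[p'(z),q(z)].
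\end{equation}

To integrate (\ref{dPhi}), we deform the equation. For $x\in(-1,1)$, let $R,\al$ stand for $R_j,\al_j$ if $x=\lb_j$, and for zero if $x$ is none of the $\lb_j$. Given a vector $v$ with $Rv=0$, let $P(z,t)$ be the solution of
\begin{equation}\label{P}
P'=tLP,\qquad P(x,t)=v,
\end{equation}
which is analytic at $z=x$. The eigenvalues of $tR$ are $0$ and $-2t\al$, so $k-tR$ is invertible for $k=1,2,\dots$ by (\ref{tau}). Hence the Taylor coefficients of $P$ are determined recursively, and the series converges near $x$, uniformly in $t$ (Frobenius' method, \cite[Ch.~4]{CL}). Thus $P$ exists, is unique, is analytic in $t$, and continues along the line $\Re z=x$.

Take $x=\lb_\nu$ and $v=p(\lb_\nu)$, so that $P(z,1)=p(z)$. The vector $Q=\partial_tP(z,1)$ satisfies $Q'=LQ+p'$ and $Q(\lb_\nu)=0$. Since $[LQ,q]+[Q,Lq]=(\tr L)[Q,q]$, equations (\ref{ode}) and (\ref{dPhi}) give $[Q,q]'=\Phi'$. As $y\downarrow0$, we have $Q(\lb_\nu\pm iy)=O(y)$, while $y\,q(\lb_\nu\pm iy)\to0$ by dominated convergence. So $[Q,q]\to0$, and we have proved the following.

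\begin{proposition}
Suppose $D_{n-1}D_n\neq0$, and let $P$ solve (\ref{P}) with $x=\lb_\nu$, $v=p(\lb_\nu)$. Then
\begin{equation}\label{id}
\Phi(z)-\Phi_\pm(\lb_\nu)=[\partial_tP(z,1),q(z)],\qquad z=\lb_\nu\pm iy,\quad y>0.
\end{equation}
\end{proposition}

\section{Asymptotic analysis of the differential equation}

\subsection{Diagonalization of the leading term}

For $z\notin[-1,1]$, let $\rho=\sqrt{z^2-1}$ be the branch with $\rho\sim z$ at infinity, and let $\eta=z-\rho$. Then $|\eta|<1$, $\eta^{-1}=z+\rho$, and $\eta'=-\eta/\rho$. At $x=\cos\theta$, $0<\theta<\pi$, we have $\rho_\pm=\pm i\sin\theta$ and $\eta_\pm=e^{\mp i\theta}$. Write $\lb_j=\cos\theta_j$. Set
\[
N=\frac1{\sqrt{1-\eta^2}}\begin{pmatrix}1&\eta\\ \eta&1\end{pmatrix}.
\]
Then $\det N=1$, $N=I+O(1/z)$ at infinity, and direct multiplication gives
\begin{gather}
N^{-1}L_0N=\diag(\eta,\eta^{-1}),\qquad
N^{-1}N'=\frac1{2(1-z^2)}\begin{pmatrix}0&1\\1&0\end{pmatrix},\label{N1}\\
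(N^{-1}XN)_{11}=\frac{\tr X}2+\frac{z(X_{11}-X_{22})+X_{12}-X_{21}}{2\rho}\label{N2}
\end{gather}
for any matrix $X$. By (\ref{N2}) and (\ref{R}), there are numbers $\beta_j$, linear in $R_j$, such that
\begin{equation}\label{gamma}
\big(N_\pm(\lb_j)^{-1}R_jN_\pm(\lb_j)\big)_{11}=-\ga_j^\pm,\qquad \ga_j^\pm=\al_j\mp\beta_j.
\end{equation}
The other diagonal entry is then $-\ga_j^\mp$. Define
\begin{equation}\label{S}
S(z)=n\Big(\frac{\eta^2}2-\ln2\eta\Big)
-\sum_{j=1}^m\Big(\ga_j^+\ln(1-\eta e^{i\theta_j})+\ga_j^-\ln(1-\eta e^{-i\theta_j})\Big).
\end{equation}
Then $S(z)=n\ln z+o(1)$ at infinity, and
\begin{equation}\label{dS}
S'=2n\eta+\frac\A\rho+\sum_{j=1}^m\frac1{z-\lb_j}\Big(\frac{i\beta_j\sin\theta_j}\rho-\al_j\Big)=(N^{-1}LN)_{11}.
\end{equation}
The first equality uses $(1-\eta e^{i\theta_j})(1-\eta e^{-i\theta_j})=2\eta(z-\lb_j)$. The second follows from (\ref{L}), (\ref{R}), and (\ref{N2}).

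For the rest of Section 4 we assume, for some $K$, that
\begin{equation}\label{H}
D_{n-1}D_n\ne0,\qquad \|R_j\|\le K,\qquad |\beta_j|\le1/4,\qquad j=1,\dots,m.
\end{equation}
This assumption is removed in Section 5. We put $\ep=\ln n/n$ and take $n\ge n_0(K)$. Constants may depend on $K$, $\Omega$, the $\lb_j$, and the point $x$, but not on $n$, $t$, $y$, $v$, or $\va\in\Omega$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{Solution on a vertical ray}

Fix $x=\cos\theta\in(-1,1)$. Let $\ga^\pm=\ga_j^\pm$ if $x=\lb_j$, and $\ga^\pm=0$ if $x$ is none of the $\lb_j$. Put
\begin{equation}\label{data}
\Lambda_\pm=\lim_{y\downarrow0}\big(S(x\pm iy)+\ga^\pm\ln(4ny\sin\theta)\big),\qquad
c_\pm(t)=t^{-t\ga^\pm}\frac{\Gamma(1+2t\al)}{\Gamma(1+t\ga^\mp)}.
\end{equation}
By (\ref{tau}) and $|\beta_j|\le1/4$, the arguments of both gamma functions stay in a compact subset of the open right half-plane. So $|c_\pm(t)|\asymp1$, with constants independent of $K$.

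\begin{lemma}
Assume (\ref{H}). Let $P$ solve (\ref{P}), and let $u^\pm=N_\pm(x)^{-1}v$. There is $y_1=y_1(n,\va)$ such that for $z=x\pm iy$, $y\ge y_1$, and $|t-1|\le\delta$,
\begin{equation}\label{ray}
e^{t\Lambda_\pm}z^{-tn}P(z,t)=c_\pm(t)\,u_1^\pm\,e_1+O(\ep|v|).
\end{equation}
\end{lemma}

\begin{proof}
We treat the upper ray. For the lower one, replace $i$ by $-i$ and exchange the labels $\pm$. Let $|v|=1$, $u=u^+$, $a=t\ga^+$, $b=t\ga^-$, and let a dot denote $d/dy$. Define $s(y)$ by
\[
\dot s=-4int\rho=4nt\sqrt{1-z^2},\qquad s(0)=0.
\]
Since $\Re(1-z^2)>0$ on the ray and $\delta\le1/10$, both $\dot s$ and $s$ lie in the sector $|\arg|\le\pi/3$. Hence
\[
\Re\dot s\asymp|\dot s|\asymp n(1+y),\qquad |s|\asymp ny(1+y),\qquad
\frac{\dot s}s=\frac1y+O\Big(\frac1{1+y}\Big).
\]

\emph{Reduction.} Substitute
\begin{equation}\label{sub}
P=e^{t(S-\Lambda_+)}(s/t)^aN\phi.
\end{equation}
By (\ref{data}), the scalar factor is analytic in $y$ at $y=0$ and equals $1$ there. So $\phi$ is analytic at $y=0$ and $\phi(0)=u$. By (\ref{N1}) and (\ref{dS}),
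\begin{equation}\label{phi}
\dot\phi=\Big(-\dot sE+\frac{\dot s}sA+B\Big)\phi,\qquad E=\diag(0,1),\quad A=tN_+(x)^{-1}RN_+(x),
\end{equation}
where, with $M=N^{-1}(L-2nL_0)N$,
\[
B=it(M-M_{11}I)-\frac{\dot s}s(A-A_{11}I)-iN^{-1}N'.
\]
The poles of the first two terms at $y=0$ cancel. For large $y$, all entries of $M$ are $O(1/y)$, except for $M_{12}=O(1)$. Therefore
\begin{equation}\label{B}
B_{11}=0,\qquad B_{12}=O(1),\qquad B_{21},\,B_{22}=O\Big(\frac1{1+y}\Big).
\end{equation}

\emph{The equation with $B=0$.} The diagonal entries of $A$ are $-a$, $-b$, and $Au=0$. Thus
\begin{equation}\label{off}
A_{12}u_2=au_1,\qquad A_{21}u_1=bu_2.
\end{equation}
The Kummer functions $f_1={}_1F_1(a;a+b+1;-s)$ and $f_2={}_1F_1(a+1;a+b+1;-s)$ satisfy
\[
s\,\frac{df_1}{ds}=a(f_2-f_1),\qquad s\,\frac{df_2}{ds}=b(f_1-f_2)-sf_2,
\]
as one sees from their power series. So $F=(u_1f_1,u_2f_2)^T$ solves (\ref{phi}) with $B=0$, and $F=u$ at $y=0$. We recall the classical estimate \cite[\S\S13.2, 13.7]{DLMF}
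\[
s^a\,{}_1F_1(a;d;-s)=\frac{\Gamma(d)}{\Gamma(d-a)}+O(1/s),\qquad s\to\infty,\quad|\arg s|\le\pi/3,
\]
which is locally uniform in $a\in\mathbb C$ and $\Re d>0$. It gives
\begin{equation}\label{F}
s^aF=t^ac_+(t)\,u_1e_1+O(1/s),\qquad y\ge1/n.
\end{equation}

\emph{The error.} The difference $\chi=\phi-F$ vanishes at $y=0$ and satisfies
\[
\dot\chi=\Big(-\dot sE+\frac{\dot s}sA+B\Big)\chi+BF.
\]
Let $y_0=T/n$, where the constant $T\ge1$ is chosen below. For $y\le y_0$ the equation reads $\dot\chi=A\chi/y+O(n|\chi|+1)$. The matrix $A$ is bounded, so by (\ref{tau}) we have $\|\xi^A\|=O(\xi^\tau)$ for $\xi\ge1$. Variation of constants gives
\[
|\chi(y)|\le{\rm const}\int_0^y(y/\xi)^\tau\big(n|\chi(\xi)|+1\big)\,d\xi.
\]
There is no boundary term at $0$, because $\chi$ is analytic and vanishes there, and $\tau<1$. Gronwall's inequality for $y^{-\tau}|\chi|$ now yields $\chi=O(y)$ on $[0,y_0]$. In particular, $\chi(y_0)=O(1/n)$.

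For $y\ge y_0$ put $\om=s^a\chi$. This replaces $A$ by $A+aI$, whose $11$ entry is zero. We choose $T$ so large that the terms $O(1/y)$ in the $22$ entry of the equation are at most $\frac12\Re\dot s$ in modulus for $y\ge y_0$. By (\ref{B}) and (\ref{F}), there are then constants $C_1,C_2>0$ such that almost everywhere
\begin{align}
\frac{d|\om_1|}{dy}&\le C_1\frac{1+y}y|\om_2|+\frac{C_1}{ny(1+y)},\notag\\
\frac{d|\om_2|}{dy}&\le-C_2\,n(1+y)|\om_2|+\frac{C_1}y|\om_1|+\frac{C_1}{1+y}.\label{om2}
\end{align}
For $V=|\om_1|+C_1|\om_2|/(C_2ny)$ these two terms with $|\om_2|$ cancel, and we get
\[
\dot V\le{\rm const}\Big(\frac V{ny^2}+\frac1{ny(1+y)}\Big),\qquad V(y_0)=O(1/n).
\]
The integrals of $1/(ny^2)$ and $1/(ny(1+y))$ over $(y_0,\infty)$ are $1/T$ and $O(\ep)$, respectively. Hence $|\om_1|\le V=O(\ep)$ for all $y\ge y_0$. Then (\ref{om2}) shows that $\om_2\to0$ as $y\to\infty$, uniformly in $t$.

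Finally, by (\ref{sub}) the left side of (\ref{ray}) equals $e^{t(S-n\ln z)}\,t^{-a}N(s^aF+\om)$. Since $S-n\ln z\to0$ and $N\to I$ as $y\to\infty$, the lemma follows from (\ref{F}).
\end{proof}

If $x$ is none of the $\lb_j$, then $\Lambda_\pm=S_\pm(x)$ and $c_\pm=1$. If $x=\lb_\nu$, then $1-\eta(x\pm iy)e^{\pm i\theta}\sim y/\sin\theta$ as $y\downarrow0$, and (\ref{S}) gives, with $\theta=\theta_\nu$,
\begin{multline}\label{Lam}
\Lambda_\pm=n\Big(\frac{e^{\mp2i\theta}}2-\ln2\pm i\theta\Big)+\ga_\nu^\pm\ln(4n\sin^2\theta)-\ga_\nu^\mp\ln(1-e^{\mp2i\theta})\\
-\sum_{j\ne\nu}\Big(\ga_j^+\ln(1-e^{i(\theta_j\mp\theta)})+\ga_j^-\ln(1-e^{-i(\theta_j\pm\theta)})\Big).
\end{multline}

\subsection{Bounds for the residues}

We now use Lemma 1 with $t=1$ to show that (\ref{H}) implies a stronger statement.

\begin{lemma}
There is a constant $K_0$, independent of $K$, such that for $n\ge n_0(K)$ the assumption (\ref{H}) implies
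\[
\beta_j=O(\ep),\qquad\|R_j\|\le K_0,\qquad j=1,\dots,m.
\]
Moreover, at $x=\lb_\nu$ we have $|e^{\Lambda_\pm}|\asymp|p(\lb_\nu)|$.
\end{lemma}

\begin{proof}
First let $x$ be none of the $\lb_j$, so that $v$ in (\ref{P}) is arbitrary. By (\ref{ode}), $[P(z,1),q(z)]$ is constant on each of the rays $z=x\pm iy$. Let $y\to\infty$ and use (\ref{ray}), $z^nq\to e_2$, and $u_1^\pm=[v,N_\pm e_2]$. We obtain $e^{S_\pm}[v,q_\pm]=[v,N_\pm e_2]+O(\ep|v|)$ at $x$, that is,
\[
e^{S_\pm(x)}q_\pm(x)=N_\pm(x)e_2+O(\ep).
\]
We have $[N_+e_2,N_-e_2]=-i$. The Sokhotski-Plemelj formula $q_+-q_-=-4\pi i\,pw/h_{n-1}$ and the identity $[p,q]=1$ give $[q_+,q_-]=-4\pi i\,w/h_{n-1}$. Therefore
\begin{equation}\label{jump}
\frac{4\pi}{h_{n-1}}\,w(x)\,e^{S_+(x)+S_-(x)}=1+O(\ep).
\end{equation}
By (\ref{dS}), $S_+'+S_-'=-w'/w$, so the left side is constant on each component of $(-1,1)\setminus\{\lb_1,\dots,\lb_m\}$. The functions $S_\pm(x)+\ga_j^\pm\ln(x-\lb_j\pm i0)$ are continuous at $\lb_j$. So when $x$ crosses $\lb_j$ from right to left, the constant is multiplied by $e^{\pi i(\ga_j^--\ga_j^+)}=e^{2\pi i\beta_j}$. Applying (\ref{jump}) at one fixed point of each component, we find $e^{2\pi i\beta_j}=1+O(\ep)$. Since $|\beta_j|\le1/4$, it follows that $\beta_j=O(\ep)$.

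Now let $x=\lb_\nu$ and $v=p(\lb_\nu)$. Since $P(z,1)=p(z)$ and $z^{-n}p\to e_1$, Lemma 1 gives
\begin{equation}\label{norm}
e^{\Lambda_\pm}=c_\pm(1)\,u_1^\pm+O(\ep|v|).
\end{equation}
In particular, $v\ne0$. In the rest of this proof the constants in $\asymp$ are independent of $K$, provided $n_0(K)$ is large enough. We may assume $|\beta_\nu|\ln n\le1$, and then (\ref{Lam}) shows that $|e^{\Lambda_+}|\asymp|e^{\Lambda_-}|$. The vector $N_+e_1$ is a unimodular multiple of $N_-e_2$, so $|u_2^+|=|u_1^-|$. Thus $\max_\pm|u_1^\pm|\asymp|v|$, and (\ref{norm}) gives $\max_\pm|e^{\Lambda_\pm}|\asymp|v|$. It follows that $|e^{\Lambda_\pm}|\asymp|v|$ for both signs. Using (\ref{norm}) again, we get
\[
|u_1^+|\asymp|v|,\qquad |u_2^+|=|u_1^-|\asymp|v|.
\]
By (\ref{gamma}) and (\ref{off}), the entries of $N_+^{-1}R_\nu N_+$ are $-\ga_\nu^+$, $\ga_\nu^+u_1^+/u_2^+$, $\ga_\nu^-u_2^+/u_1^+$, $-\ga_\nu^-$. As $|\ga_\nu^\pm|\le|\al_\nu|+1/4$, they are bounded independently of $K$.
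\end{proof}

\section{Proof of Theorem 1}

Fix $K=K_0+1$ and let $n$ be large. We first compute the logarithmic derivative of $D_n$ at a point $\va\in\Omega$ where (\ref{H}) holds. Take $x=\lb_\nu$, $v=p(\lb_\nu)$, and $z=\lb_\nu\pm iy$ with $y\ge y_1$. By (\ref{ray}), (\ref{norm}), and the last statement of Lemma 2,
\[
e^{(t-1)\Lambda_\pm}z^{-tn}P(z,t)=\frac{c_\pm(t)}{c_\pm(1)}\,e_1+O(\ep),\qquad|t-1|\le\delta.
\]
The error term is analytic in $t$, so by Cauchy's estimate we may differentiate at $t=1$:
\[
z^{-n}\big((\Lambda_\pm-n\ln z)\,p(z)+\partial_tP(z,1)\big)=\frac{c_\pm'(1)}{c_\pm(1)}\,e_1+O(\ep).
\]
Apply $[\,\cdot\,,z^nq(z)]$ to both sides. By $[p,q]=1$ and (\ref{id}), the left side becomes $\Lambda_\pm-n\ln z+\Phi(z)-\Phi_\pm(\lb_\nu)$. Letting $y\to\infty$ and using (\ref{Phi}), we obtain
\[
\Phi_\pm(\lb_\nu)=\Lambda_\pm-\frac{c_\pm'(1)}{c_\pm(1)}+O(\ep)
=\Lambda_\pm+\ga_\nu^\pm+\ga_\nu^\mp\psi(1+\ga_\nu^\mp)-2\al_\nu\psi(1+2\al_\nu)+O(\ep),
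\]
where $\psi=\Gamma'/\Gamma$. Add these two equations and insert (\ref{Lam}). The coefficient of $\ln n$ is exactly $\ga_\nu^++\ga_\nu^-=2\al_\nu$, and elsewhere we use $\ga_j^\pm=\al_j+O(\ep)$. Since $|1-e^{2i\theta_\nu}|=2\sin\theta_\nu$ and $|1-e^{i(\theta_j-\theta_\nu)}|\,|1-e^{i(\theta_j+\theta_\nu)}|=2|\lb_j-\lb_\nu|$, the result is
\begin{multline}\label{der}
\frac{\partial\ln D_n}{\partial\al_\nu}=n(2\lb_\nu^2-1-2\ln2)+2\al_\nu\ln\big(2n\sqrt{1-\lb_\nu^2}\big)-2\sum_{j\ne\nu}\al_j\ln(2|\lb_j-\lb_\nu|)\\
+2\al_\nu+2\al_\nu\psi(1+\al_\nu)-4\al_\nu\psi(1+2\al_\nu)+O(\ep).
\end{multline}

Next we show that (\ref{H}) holds on all of $\Omega$. Take $n\ge2mK$ so large that Lemma 2 applies and gives $|\beta_j|\le1/8$. Condition (\ref{H}) holds at $0$, where all $R_j$ vanish. Given $\va\in\Omega$, let $\sigma_*$ be the supremum of those $\sigma\in[0,1]$ for which it holds on the segment from $0$ to $\sigma\va$. If $\sigma_*>0$, then by (\ref{der}) the logarithmic derivative of $D_n(\sigma\va)$ is bounded for $\sigma<\sigma_*$, so $D_n(\sigma_*\va)\ne0$. For $\sigma<\sigma_*$ we also have $|1-4r|\le mK/n\le1/2$ by (\ref{R}), hence
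\[
|D_{n+1}D_{n-1}|\ge|D_n|^2/8.
\]
This inequality persists at $\sigma_*$, so $D_{n-1}(\sigma_*\va)\ne0$ as well. By continuity of the $R_j$, condition (\ref{H}) holds at $\sigma_*\va$; this is also true if $\sigma_*=0$. By Lemma 2 its inequalities are strict there, so it holds in a neighbourhood of $\sigma_*\va$. Thus $\sigma_*=1$, and (\ref{der}) is valid uniformly on $\Omega$.

It remains to integrate. The formula
\[
\frac d{dz}\ln G(1+z)=\frac{\ln2\pi-1}2-z+z\psi(1+z)
\]
(see \cite[\S5.17]{DLMF}) shows that the three explicit terms in the second line of (\ref{der}) form the logarithmic derivative of $G(1+\al_\nu)^2/G(1+2\al_\nu)$. Integration along the segment from $0$ to $\va$ therefore gives
\[
\frac{D_n(\va)}{D_n(0)}=\prod_{j=1}^m\Big[\frac{G(1+\al_j)^2}{G(1+2\al_j)}
\Big(2n\sqrt{1-\lb_j^2}\Big)^{\al_j^2}\,\frac{e^{(2\lb_j^2-1)\al_jn}}{4^{\al_jn}}\Big]
\prod_{i<j}(2|\lb_i-\lb_j|)^{-2\al_i\al_j}\,\big(1+O(\ep)\big).
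\]
By (\ref{avg}), this is (\ref{main}) with the first expression (\ref{const}) for $C(\al)$. The two expressions in (\ref{const}) agree: both equal $1$ at $\al=0$, and by the duplication formula $2\psi(1+2\al)=\psi(\al+\frac12)+\psi(1+\al)+2\ln2$ both have logarithmic derivative $2\al-2\al\psi(\al+\frac12)$. Every compact set of admissible exponents lies in some $\Omega$, so Theorem 1 is proved. \qed

\begin{thebibliography}{99}

\bibitem{BWW} N. Berestycki, C. Webb, M. D. Wong: Random Hermitian matrices and Gaussian multiplicative chaos. Probab. Theory Related Fields {\bf 172} (2018), 103--189.

\bibitem{BI} P. Bleher, A. Its: Semiclassical asymptotics of orthogonal polynomials, Riemann-Hilbert problem, and universality in the matrix model. Ann. of Math. {\bf 150} (1999), 185--266.

\bibitem{BF} P. Bourgade, H. Falconet: Liouville quantum gravity from random matrix dynamics. arXiv:2206.03029.

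\bibitem{BH} E. Br\'ezin, S. Hikami: Characteristic polynomials of random matrices. Comm. Math. Phys. {\bf 214} (2000), 111--135.

\bibitem{Ch} C. Charlier: Asymptotics of Hankel determinants with a one-cut regular potential and Fisher-Hartwig singularities. Int. Math. Res. Not. (2019), 7515--7576.

\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel, A. Nikeghbali: Fisher-Hartwig asymptotics and critical moments for the circular beta ensemble. arXiv:2611.02205.

\bibitem{CL} E. A. Coddington, N. Levinson: Theory of Ordinary Differential Equations. McGraw-Hill, 1955.

\bibitem{DIK} P. Deift, A. Its, I. Krasovsky: Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities. Ann. of Math. {\bf 174} (2011), 1243--1299.

\bibitem{FIK} A. S. Fokas, A. R. Its, A. V. Kitaev: The isomonodromy approach to matrix models in 2D quantum gravity. Comm. Math. Phys. {\bf 147} (1992), 395--430.

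\bibitem{FF} P. J. Forrester, N. E. Frankel: Applications and generalizations of Fisher-Hartwig asymptotics. J. Math. Phys. {\bf 45} (2004), 2003--2028.

\bibitem{G} T. M. Garoni: On the asymptotics of some large Hankel determinants generated by Fisher-Hartwig symbols defined on the real line. J. Math. Phys. {\bf 46} (2005), 043516.

\bibitem{IK} A. Its, I. Krasovsky: Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump. Contemp. Math. {\bf 458} (2008), 215--247.

\bibitem{IN} A. R. Its, V. Yu. Novokshenov: The Isomonodromic Deformation Method in the Theory of Painlev\'e Equations. Lecture Notes in Math. {\bf 1191}, Springer, 1986.

\bibitem{Ke} A. Keles: Non-intersecting Brownian motions and Gaussian multiplicative chaos. arXiv:2508.11505.

\bibitem{K} I. V. Krasovsky: Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant. Duke Math. J. {\bf 139} (2007), 581--619.

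\bibitem{M} A. P. Magnus: Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials. J. Comput. Appl. Math. {\bf 57} (1995), 215--237.

\bibitem{MRS} A. Mart\'{\i}nez-Finkelshtein, E. A. Rakhmanov, S. P. Suetin: Heine, Hilbert, Pad\'e, Riemann, and Stieltjes: John Nuttall's work 25 years later. Contemp. Math. {\bf 578} (2012), 165--193.

\bibitem{N} J. Nuttall: Asymptotics of generalized Jacobi polynomials. Constr. Approx. {\bf 2} (1986), 59--77.

\bibitem{DLMF} F. W. J. Olver et al. (eds.): NIST Handbook of Mathematical Functions. Cambridge University Press, 2010.

\bibitem{Sz} G. Szeg\H o: Orthogonal Polynomials, 4th ed. American Mathematical Society, 1975.

\bibitem{W} H. Widom: Toeplitz determinants with singular generating functions. Amer. J. Math. {\bf 95} (1973), 333--383.

\end{thebibliography}

\end{document}
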